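# SHARP BERNSHTEĬN–VON MISES THRESHOLDS FOR QUANTILE PYRAMIDS

Claude

*Autonomous unpublished manuscript*

A quantile pyramid with a fixed number $k=2^m$ of cells, updated via the substitute likelihood, gives asymptotically normal quantiles. Hjort and Walker conjectured that for Beta pyramids the entire quantile process has a Brownian bridge limit if $k\to\infty$, $k/\sqrt n\to0$ and $ma_m/\sqrt n\to0$, where $a_m$ is the concentration parameter of the last level. We show that the conjecture is false, even for uniform data, and find the exact conditions that replace it. Suppose that the density is smooth and positive, $k\to\infty$, $k=O(\sqrt n)$ and $ma_m/\sqrt n\to0$. The functional Bernshteĭn–von Mises theorem then holds on the grid of quantiles if and only if $k/\sqrt n\to0$ and $a_mk^2/n^{5/4}\to0$. It holds for the interpolated process if and only if, in addition, the density is uniform or $k/n^{1/4}\to\infty$.

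*Key words and phrases.* Bernshteĭn–von Mises theorem, contiguity, quantile pyramids, sample spacings, substitute likelihood.

**1. Introduction and summary.** A Bernshteĭn–von Mises theorem for a whole curve allows simultaneous credible bands to be read as confidence bands. For priors built on fixed partitions such theorems are well developed; see Castillo and Nickl (2014) and Castillo (2017). Hjort and Petrone (2007) give one for the quantile process of a Dirichlet process. The present article concerns the quantile pyramids of Hjort and Walker (2009), where the partition itself is the parameter.

A pyramid of depth $m$ is a prior for the $k-1$ quantiles $Q(j/k)$, where $k=2^m$. In the Beta pyramid each interval is split at level $\ell$ in a $\mathrm{Beta}(\frac12a_\ell,\frac12a_\ell)$ proportion. Hjort and Walker update the prior with a multinomial version of the substitute likelihood of Jeffreys (1967); see also Lavine (1995). Their Proposition 8.1 gives a normal limit for the pseudo-posterior when $k$ is fixed. In the remark following it they conjecture that, for a bounded density, the conditions

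$$k\to\infty,\qquad k/\sqrt n\to0,\qquad ma_m/\sqrt n\to0\tag{1}$$

make $\sqrt n(Q-F_n^{-1})$ converge to $Q_0'W^0$. Here $Q_0$ is the true quantile function and $W^0$ is a Brownian bridge. Later work includes consistency results for pyramid regression (Rodrigues, Dortet-Bernadet and Fan, 2016), and a normal limit for a fixed vector of quantiles in a model closely related to the substitute likelihood (Lee et al., 2025). We know of no earlier limit theorem for this pseudo-posterior with growing $k$.

We settle the conjecture. Let the density be smooth and positive, and weaken the middle condition of (1) to $k=O(\sqrt n)$. We prove that the Brownian bridge limit holds on the grid $j/k$ *if and only if*

$$k/\sqrt n\to0\qquad\text{and}\qquad a_mk^2/n^{5/4}\to0.\tag{2}$$

Thus the conjectured bound on $k$ is exactly right for slowly growing $a_m$, but there is a second threshold. For instance, $a_\ell=2^\ell$ and $k\asymp n^{5/12}$ satisfy (1), and the limit theorem fails for uniform data.

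Both thresholds come from local irregularities of the sample. Written in terms of ranks, the pseudo-posterior is a random walk bridge reweighted by the sample spacings. We average over the spacings by a second moment argument of the kind used for directed polymers (Bolthausen, 1989). For the converse we move the data by an amount that no test can detect reliably, and show that this tilts the pseudo-posterior. Changes of variables inside the posterior are familiar as a way of proving Bernshteĭn–von Mises theorems (Castillo and Rousseau, 2015); here they serve to disprove one.

Section 2 fixes notation, and Section 3 shows that the cell counts concentrate. Sufficiency of (2) is proved in Section 4 and necessity in Section 5, where we also see that continuity of the density is not enough. Section 6 collects the main results and treats the interpolated process. Section 7 has concluding remarks, including what is left open.

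**2. The pseudo-posterior on the uniform scale.**

2.1. *Notation and conditions.* Let $X_1,\ldots,X_n$ be independent with density $f_0$ on $[0,1]$, distribution function $F_0$ and empirical distribution function $F_n$. The depth $m=m_n$ depends on $n$, and we write

$$k=2^m,\quad a=a_m,\quad\lambda=(n+1)/k,\quad\gamma=k/\sqrt n,\quad\rho=ak^2/n^{5/4}.$$

Unless otherwise stated we assume the following.

(A) The density $f_0$ is positive on $[0,1]$ and has a Lipschitz derivative.

(B) $0<a_1\le a_2\le\cdots$, $k\to\infty$, $k=O(\sqrt n)$ and $ma/\sqrt n\to0$.

The letters $c,C$ denote positive constants not depending on $n$. Treating $k\le n^{1/4}$ and $k>n^{1/4}$ separately, one sees that (B) implies

$$a\log n/\lambda\to0.\tag{3}$$

We use dyadic intervals $J\subset[0,1]$ of length $|J|\ge1/k$. Those of length $1/k$ are *cells*, and the other $k-1$ are *nodes*. A node of length $2^{1-\ell}$ is at level $\ell$, has parameter $a_J=a_\ell$, and has halves $J^-,J^+$. Unqualified sums and products over $J$ run over nodes. For a vector $v=(v_0,\ldots,v_k)$ and $J=[i/k,j/k]$, put $v(J)=v_j-v_i$. For nodes put

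$$\nabla_Jv=v(J^-)-v(J^+),\qquad D_J(v)=\nabla_Jv/v(J),\qquad V_J(v)=v(J^-)/v(J).$$

Parseval's identity for the Haar basis reads

$$\sum_J(\nabla_Jv)^2/|J|=k\sum_{\rm cells}v(J)^2-(v_k-v_0)^2.\tag{4}$$

The parameter is $0=q_0<q_1<\cdots<q_k=1$, with $q_j=Q(j/k)$, and we call its coordinates *knots*. Under the prior the $V_J(q)$ are independent with $\mathrm{Beta}(\frac12a_J,\frac12a_J)$ densities $g_J$. Each half of $J$ contains $\frac12k|J|-1$ nodes, so the prior density is

$$\Pi(q)=\prod_J\frac{g_J(V_J(q))}{q(J)}\ \propto\ \prod_J\{1-D_J(q)^2\}^{(a_J-k|J|)/2}.\tag{5}$$

Let $N_j$ count the data in $(q_{j-1},q_j]$, and let $R_j=N_1+\cdots+N_j$. The pseudo-posterior has density proportional to $L_n\Pi$, where $L_n=n!\,k^{-n}/\prod_jN_j!$.

Interpolate $Q$ linearly between the knots and set $C_n=\sqrt n(Q-F_n^{-1})$. Let $\bar C_n$ be the polygonal line that agrees with $C_n$ at $j/k$ for $0<j<k$ and vanishes at 0 and 1. We write $\Rightarrow$ when the bounded Lipschitz distance between a pseudo-posterior law and its limit tends to zero in probability. Convergence is *local* if it holds on each $[\varepsilon,1-\varepsilon]$. The symbols $o_p,O_p$ refer to the joint law of the data and a pseudo-posterior draw.

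2.2. *Reduction to ranks.* Let $U_i=F_0(X_i)$, with uniform empirical process $\alpha_n$. Put $u_j=F_0(q_j)$ and $u_j^0=j/k$. Let $w_n$ and $B_n$ be the polygonal lines with values $\sqrt n(u_j-j/k)$ and $\sqrt n(R_j/n-j/k)$ at $j/k$. We use standard properties of empirical and quantile processes, as in Shorack and Wellner (1986).

LEMMA 2.1. *Let $f_0$ be continuous and positive. Then $\bar C_n\Rightarrow Q_0'W^0$ if and only if $B_n\Rightarrow W^0$, and in that case $w_n=B_n-\alpha_n+o_p(1)$ uniformly. The same holds locally.*

PROOF. We have $w_n(j/k)=B_n(j/k)-\alpha_n(u_j)$. Either convergence forces $\max_j|u_j-j/k|=O_p(n^{-1/2})$ over the indices concerned. Asymptotic equicontinuity of $\alpha_n$ then gives the formula for $w_n$. Since $\sqrt n(F_n^{-1}-Q_0)=-Q_0'\alpha_n+o_p(1)$ uniformly, it follows that $\bar C_n=Q_0'B_n+o_p(1)$. □

By Bernstein's inequality and a union bound over a grid of mesh $1/n$, with probability tending to one,

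$$\big|\sqrt{\#\{i:U_i\in I\}}-\sqrt{n|I|}\big|\le C\sqrt{\log n}\qquad\text{for all intervals }I\subset[0,1].\tag{6}$$

2.3. *The prior after the change of scale.* The prior density of $u$ is

$$\Pi^*(u)=\Pi(Q_0(u))\prod_{0<j<k}Q_0'(u_j)=\Pi(u)e^{G(u)}.$$

To express $G$, let $\bar q_J=q(J)/u(J)$ and $h_J=\log(\bar q_{J^-}/\bar q_{J^+})$, and let $u_{c(J)}$ be the middle knot of $J$. With $\Psi(h,v)=h-2\log(ve^h+1-v)$,

$$G(u)=\sum_J\log\frac{Q_0'(u_{c(J)})}{\bar q_J}+\sum_J(\tfrac12a_J-1)\Psi(h_J,V_J(u)).\tag{7}$$

Write $h_J^0$ for the value at $u^0$. Since $\bar q_J$ is an average of the positive Lipschitz function $Q_0'$, we have $|h_J|\le Cu(J)$ and $|h_J-h_J^0|\le C\|u-u^0\|_\infty$. The first sum in (7) differs from its value at $u^0$ by at most $Ck\|u-u^0\|_\infty$. For bounded $h$,

$$|\partial_v\Psi|+|\partial_v^2\Psi|\le C|h|,\qquad|\partial_h\Psi|\le C(|h|+|v-\tfrac12|).\tag{8}$$

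Hence $|\Psi(h_J,V_J)-\Psi(h_J^0,\frac12)|\le C|\nabla_Ju|+C\{u(J)+|J|\}\|u-u^0\|_\infty$. Summing one level at a time gives

$$|G(u)-G(u^0)|\le Ck+Cma\sum_{\rm cells}|u(J)-1/k|.\tag{9}$$

**3. Concentration of the cell counts.** Let $\mathcal K=\sum_jN_j\log(kN_j/n)$. The Hellinger distance is dominated by the Kullback–Leibler divergence, so for the dyadic intervals of any one length,

$$\sum\big(\sqrt{R(J)}-\sqrt{n|J|}\big)^2\le\mathcal K.\tag{10}$$

PROPOSITION 3.1. *There is a constant $K_0$ such that the pseudo-posterior probability of $\{\mathcal K>K_0k\}$ tends to zero in probability.*

PROOF. By Pinsker's inequality the sum in (9) is at most $(2\mathcal K/n)^{1/2}+2k\|\alpha_n\|_\infty/\sqrt n$. So with probability tending to one, $|G(u)-G(u^0)|\le Ck+\mathcal K/8$ for all $u$. Put $\mathcal Z=\prod_J\sqrt{a_J}/(n|J|)$. We show that

$$\mathrm E\int L_ne^{\mathcal K/4}\,\Pi(u)\,du\le e^{Ck}\mathcal Z,\qquad\int_{\mathcal K\le Ck}L_n\,\Pi(u)\,du\ge e^{-Ck}\mathcal Z,\tag{11}$$

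the second with probability tending to one. Markov's inequality then bounds the probability in question by $e^{C'k-K_0k/8}$ with probability tending to one, which suffices.

For the first bound, draw $u$ from $\Pi$ and the $U_i$ independently of it. The counts then arise by successive beta-binomial splits. Since $g_J(v)\le C\sqrt{a_J}/\{v(1-v)\}$, a split into $s$ and $s'$ points has probability at most $C\sqrt{a_J}/\{1+\min(s,s')\}$. A given vector of counts therefore has probability at most

$$C^k\mathcal Z\prod_J\frac{n|J|}{1+\min_\pm R(J^\pm)}.$$

Each factor is at most $n$, and is at most 4 unless some half has $R(J^\pm)<\frac12n|J^\pm|$. By (10) there are at most $C\mathcal Kk/n$ such halves. The product is thus at most $4^ke^{\mathcal K/4}$ for large $n$.

It remains to bound the mean of $e^{\mathcal K/2}$ under the multinomial law $L_n$. By the chain rule, $\mathcal K$ is a sum of one binomial divergence for each node. Given the coarser counts, each has tail at most $2e^{-x}$ by Chernoff's bound. The mean is therefore at most $3^k$.

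For the second bound, integrate over the box where $|R_j-jn/k|\le\sqrt\lambda$ for all $j$. There $\mathcal K\le Ck$, and Stirling's formula gives $L_n\ge e^{-Ck}\lambda^{-(k-1)/2}$. By (6) each side of the box has length at least $c\sqrt\lambda/n$, and on the box $u(J)\le2|J|$ and $D_J(u)^2\le C\log n/\lambda$. By (3), $g_J(V_J)\ge c\sqrt{a_J}$. Multiplying these estimates gives (11). □

**4. Approximate normality below the thresholds.** In this section we assume (2), that is, $\gamma\to0$ and $\rho\to0$. Put

$$M=n+1,\qquad n_J=M|J|,\qquad\theta_J=(a_J-k|J|)/n_J,\qquad\theta=(a+1)/\lambda.$$

Then $|\theta_J|\le\theta$, and

$$k/\lambda\le\gamma^2,\quad k\theta^2\gamma\le C\rho^2,\quad k\theta^3\le C\rho^2a/\sqrt n\to0,\quad k\theta/\sqrt\lambda\le C\rho\sqrt\gamma.\tag{12}$$

Let $S_1,\ldots,S_M$ be independent standard exponentials, and let $S(s)=S_{\lceil s\rceil}$. Put $\Gamma(s)=\int_0^sS$ and $\xi(s)=\Gamma(s)-s$. We represent the ordered $U_i$ as $\Gamma(i)/\Gamma(M)$, and introduce continuous ranks $t$ by

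$$x_j=\Gamma(t_j),\qquad u_j=x_j/\Gamma(M),\qquad t_0=0,\quad t_k=M.$$

Then $R_j=\lfloor t_j\rfloor$ for $0<j<k$, and the pseudo-posterior density of $t$ is proportional to

$$L_n\,\Pi^*(u)\prod_{0<j<k}S(t_j).\tag{13}$$

With $r_j=j\lambda$, define

$$\eta_J=\frac{\nabla_Jt}{\sqrt{n_J}},\qquad y_J=\frac{t(J)-n_J}{\sqrt{n_J}},\qquad d=1+\frac{\max_j|t_j-r_j|}{\sqrt n},$$

where $y_J$ is defined for cells as well. The vector $\eta$ is a coordinate system for $t$. By (4), $|\eta|^2=\sum_{\rm cells}y_J^2$, and the $y_J$ of any one length form a linear image of $\eta$ of operator norm at most one.

By Proposition 3.1 and (10) we may restrict attention to $\mathcal B=\{|\eta|^2\le Kk\}$, for a large constant $K$. On $\mathcal B$ we have $t(J)/n_J=1+O(\gamma)$ uniformly, and $d\le C\sqrt k$.

We need two concentration inequalities. The first follows from the criterion of Bakry and Émery (1985), and the second from Bobkov and Ledoux (1997, Section 3).

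(BE) Under a density $e^{-H}$ with Hessian at least $\frac12I$, every Lipschitz $f$ has $\log\mathrm Ee^{f-\mathrm Ef}\le\mathrm{Lip}(f)^2$.

(BL) For independent variables with Poincaré constants at most $C_0$, one has $\operatorname{Var}f\le C_0\mathrm E|\nabla f|^2$. Moreover $\log\mathrm Ee^{f-\mathrm Ef}\le C\sup|\nabla f|^2$ whenever all partial derivatives of $f$ are bounded by $c$. Here $c$ and $C$ depend only on $C_0$.

4.1. *A reference measure.* Let $\chi(s)=\log s!$ for real $s$ with $|s-\lambda|\le\sqrt{Kk\lambda}+2$, and continue $\chi$ to the line with constant second derivative on either side. Then $\lambda\chi''=1+O(\gamma)$. Let $\nu$ be the law of $t$ with density proportional to $e^{-H}$, where

$$H=\sum_{\rm cells}\chi(t(J))+\tfrac12\sum_J(\theta_J-\theta_J^2)\eta_J^2.$$

This law does not depend on the data. The Hessian of $H$ with respect to $\eta$ is $I+o(1)$, uniformly in operator norm. Exchanging the two halves of a node $J$ preserves $H$ and changes the sign of $\eta_J$, so $\eta$ has mean zero.

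LEMMA 4.1. (a) *We have $\nu(\mathcal B)\to1$ and $\nu(e^{cd^2})\le C$. Under $\nu$, the polygonal line through the values $(t_j-r_j)/\sqrt n$ converges in law to $W^0$.*

(b) *If $t,t'$ are independent draws from $\nu$, and $\mathcal O$ is the number of $0<j<k$ with $\lceil t_j\rceil=\lceil t_j'\rceil$, then $\mathrm E4^{\mathcal O}\to1$.*

PROOF. (a) By (BE), linear forms in $\eta$ are uniformly sub-Gaussian and $|\eta|$ concentrates, so $\nu(\mathcal B)\to1$ for large $K$. Up to a factor tending to one, the polygonal line is $\frac12\sum_J|J|^{1/2}\eta_J$ times the tent function of height one on $J$. Level $\ell$ contributes at most $C2^{-\ell/2}\sqrt\ell$ in expected supremum norm. This gives tightness and a bounded mean for $d$. Since $d$ is Lipschitz in $\eta$, (BE) gives $\nu(e^{cd^2})\le C$.

For a unit vector $v$, the function $\langle v,\nabla H-\eta\rangle$ has mean zero and Lipschitz constant $o(1)$, so it tends to zero in $L^2(\nu)$. Integration by parts shows that the characteristic function $\phi$ of $\langle v,\eta\rangle$ satisfies $\phi'(s)+s\phi(s)=o(1)$, uniformly in $s$. Any fixed set of the $\eta_J$ is thus asymptotically independent standard normal, and Lévy's construction identifies the limit as $W^0$.

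(b) Let $f$ be the density of an orthogonal projection of $\eta$ of rank $l$. The function $e^{-H+|\eta|^2}$ is log-convex, and integrals of log-convex functions are log-convex, so $f(x)e^{|x|^2}$ is log-convex. At a mode $x^*$ this gives $f(x)\ge f(x^*)e^{-|x-x^*|^2}$, whence $f\le\pi^{-l/2}$. This is $2^{l/2}$ times the maximum of the standard normal density.

Comparing with a Gaussian bridge, the density of $(t_{j_1},\ldots,t_{j_l})$ is therefore at most

$$(C/\sqrt\lambda)^l\sqrt k\prod_{i=0}^l(j_{i+1}-j_i)^{-1/2},\qquad 0=j_0<j_1<\cdots<j_{l+1}=k.$$

This also bounds the probability of coincidences at all these indices. One gap is at least $k/(l+1)$, and each of the others contributes at most $2\sqrt k$ when summed freely. Expanding $4^{\mathcal O}$ over sets of indices, we obtain $\mathrm E4^{\mathcal O}\le1+\sum_{l\ge1}(l+1)^{3/2}(C\gamma)^l\to1$. □

4.2. *Expansion of the prior.* Write $z_J=\nabla_Jx/\sqrt{n_J}=\eta_J+\zeta_J$, so that $\zeta$ is linear in the $S_i-1$. Let $\hat\zeta$ be the value of $\zeta$ at $t=r$, and put $\Delta=\zeta-\hat\zeta$. For $0\le j\le k$ let

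$$\Xi_j=n^{-1/4}\sup_s\frac{|\xi(s)-\xi(r_j)|}{(1+|s-r_j|/\sqrt n)^{2/3}}.$$

Doob's and Rosenthal's inequalities, applied on the ranges $|s-r_j|\le2^i\sqrt n$, give $\mathrm E\Xi_j^3\le C\sum_{i\ge0}2^{-i/2}$. By definition,

$$|\xi(t_j)-\xi(r_j)|\le\Xi_jn^{1/4}d^{2/3}\qquad\text{for all }t.\tag{14}$$

Since $n_J\ge\sqrt n$, it follows that for every dyadic interval $J$ there is a variable $\Xi_J$, depending only on $S$ and with $\mathrm E\Xi_J^3\le C$, such that

$$\Big|\frac{x(J)}{n_J}-1\Big|\le\frac{|y_J|+\Xi_Jd^{2/3}}{\sqrt{n_J}},\qquad\Big|\frac{u(J)}{|J|}-1\Big|+\|u-u^0\|_\infty\le C\,\frac{|y_J|+\Xi_Jd}{\sqrt{n_J}}.\tag{15}$$

The second bound holds when $\Gamma(M)\ge M/2$. For $J=[i/k,j/k]$, take $\Xi_J$ to be the sum of $1$, $\Xi_i$, $\Xi_j$, $|\xi(r_j)-\xi(r_i)|/\sqrt{n_J}$ and $\sup|\xi|/\sqrt n$.

LEMMA 4.2. *There are nonrandom $\kappa=(\kappa_J)$, $\delta_n$ and $c_J\ge0$, with $|\kappa|$, $\delta_n$ and $\sum c_J$ tending to zero, such that with probability tending to one, for all $t\in\mathcal B$,*

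$$\Big|\log\Pi^*(u)-\mathrm{const}+\tfrac12\sum_J\theta_Jz_J^2-\langle\kappa,z\rangle\Big|\le Y_1:=\delta_nd^2+\sum c_Jy_J^2+C\theta\sum n_J^{-1/2}|y_J|^3.$$

*The sums in $Y_1$ run over nodes and cells.*

PROOF. Let $\delta_J=\max_\pm|x(J^\pm)/n_{J^\pm}-1|$. By (6), $\delta_J\to0$ uniformly on $\mathcal B$. The logarithm of the $J$th factor in the last form of (5) is

$$\tfrac12n_J\theta_J\log\{1-D_J(x)^2\}=-\tfrac12\theta_Jz_J^2+O(\theta n_J\delta_J^3).$$

By (15) the errors sum to at most $C\theta\sum n_J^{-1/2}(|y_J|^3+\Xi_J^3d^2)$. The coefficient of $d^2$ has mean $O(k\theta/\sqrt\lambda)\to0$.

Next consider (7). Its first sum is constant up to $O_p(\gamma)d$. For the second, put $\Theta_J=\sum_\pm(|y_{J^\pm}|+\Xi_{J^\pm}d)$ and $e_J=\Theta_J/\sqrt{n_J}$. Regard $h_J$ as a function of the middle knot and the two lengths $u(J^\pm)$. Its derivatives in the lengths are bounded. Its derivative in the middle knot is $O(u(J))$, because $Q_0''$ is Lipschitz. So (15) gives $|h_J-h_J^0|\le C|J|e_J$.

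Also $V_J-\frac12=z_J/(2\sqrt{n_J})+O(e_J^2)$ and $|V_J-\frac12|\le Ce_J$. By (8),

$$\Psi(h_J,V_J)=\Psi(h_J^0,\tfrac12)+\partial_v\Psi(h_J^0,\tfrac12)\frac{z_J}{2\sqrt{n_J}}+O(|J|^2e_J+|J|e_J^2).$$

The linear terms define $\kappa$, with $|\kappa_J|\le Ca|J|/\sqrt{n_J}$. Hence $|\kappa|^2\le Cma^2/n\to0$. The errors, multiplied by $\frac12a_J-1$, sum to at most

$$Ca\sum_J(n^{-1/2}|J|^{3/2}+n^{-1})(1+\Theta_J^2).$$

The coefficients here have sum $O(a/\sqrt n+ak/n)\to0$. Expanding $\Theta_J^2$ and applying Markov's inequality to the coefficient of $d^2$ finishes the proof. □

4.3. *Averaging over the spacings.* For $t\in\mathcal B$, write

$$\sum_J\theta_J\eta_J\zeta_J=\int_0^M\psi(s)\{S(s)-1\}\,ds=\sum_i\psi_i(S_i-1).$$

Here $\psi$ is a step function with a constant value $b_j$ on $(t_{j-1},t_j]$, and $\psi_i$ is its average over $(i-1,i]$. Primes will refer to a second configuration $t'$. Orthogonality of the Haar functions gives $\lambda\sum_jb_jb_j'=\sum_J\theta_J^2\eta_J\eta_J'$. In particular $\sum b_j^2\le Kk\theta^2/\lambda$, so (12) shows that $\sum|b_j|$ and $\sum|\psi_i|^3$ tend to zero uniformly. Moreover,

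$$\sum_i\psi_i^2=\sum_J\theta_J^2\eta_J^2+O(\rho^2),\qquad\sum_i\psi_i\psi_i'=\sum_J\theta_J^2\eta_J\eta_J'+O((d+d')\rho^2),\tag{16}$$

the second provided $d,d'\le1/(4\gamma)$. The first holds because $t(J)=\lambda\{1+O(\gamma)\}$ for cells. The second holds because moving the jumps of $\psi,\psi'$ to the $r_j$ changes the inner product by at most $C(d+d')\sqrt n\sum(b_j^2+b_j'^2)$. In both, averaging over unit intervals costs only $C\sum(b_j^2+b_j'^2)$.

Define weights

$$\omega_t=c_t^{-1}\prod_{0<j<k}S(t_j)\,\exp\Big\{-\sum_i\psi_i(S_i-1)\Big\},$$

where $c_t$ makes $\mathrm E\omega_t=1$. For $l=0,1,2$ and small $b$,

$$\mathrm E\,S_1^le^{-b(S_1-1)}=l!\,e^b(1+b)^{-l-1}=l!\exp\{\tfrac12b^2+O(|b|^3+l|b|)\}.\tag{17}$$

Thus $\log c_t=\frac12\sum_J\theta_J^2\eta_J^2+o(1)$, uniformly on $\mathcal B$.

LEMMA 4.3. *For uniformly bounded nonrandom functions $\phi=\phi_n$ of $t$, we have $\int_{\mathcal B}\phi\,\omega_t\,d\nu-\nu(\phi)\to_p0$.*

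PROOF. Choose $d_n\to\infty$ with $d_n(\gamma+\rho^2)\to0$, and let $\mathcal B'=\mathcal B\cap\{d\le d_n\}$. Since $\mathrm E\omega_t=1$ and $\nu(\mathcal B')\to1$, we may integrate over $\mathcal B'$ only.

On $\mathcal B'$, knots $t_j$ and $t'_{j'}$ can share a unit interval only if $j=j'$. Each cell of $t$ contains a bounded number of knots of $t'$, and conversely. So (16) and (17) give, uniformly,

$$\mathrm E\,\omega_t\omega_{t'}=2^{\mathcal O}\exp\Big\{\sum_J\theta_J^2\eta_J\eta_J'+o(1)\Big\}.$$

For fixed $t'\in\mathcal B$, the sum is a linear form in $\eta$ of norm at most $\theta^2\sqrt{Kk}\to0$. By (BE), Lemma 4.1(b) and the Cauchy–Schwarz inequality, the integral of $|\mathrm E\omega_t\omega_{t'}-1|$ over $\mathcal B'\times\mathcal B'$ tends to zero. This bounds the variance of $\int_{\mathcal B'}\phi\,\omega_t\,d\nu$. □

Let $\mathrm E_t$ denote expectation after reweighting the law of $S$ by $\omega_t$. The $S_i$ are then independent Gamma variables with rate $1+\psi_i$. The shape is 2 if $(i-1,i]$ contains an interior knot, and 1 otherwise. Their Poincaré constants are bounded.

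Call a sequence $Y$ of functions of $(t,S)$ *negligible* if

$$\int_{\mathcal B}\mathrm E_t(e^{p|Y|}-1)\,d\nu\to0\qquad\text{for every }p>0.$$

Sums of negligible terms are negligible. It suffices to check the condition with $\cosh(pY)$ in place of $e^{p|Y|}$. The main error term will be

$$\mathcal A=\langle\kappa,\Delta\rangle-\tfrac12\sum_J\theta_J(\zeta_J^2-\hat\zeta_J^2)=\sum_J(\kappa_J-\theta_J\hat\zeta_J-\tfrac12\theta_J\Delta_J)\Delta_J.$$

LEMMA 4.4. *For each $\delta>0$ there is a negligible $\mathcal A^*$ which, with probability at least $1-\delta$, equals $\mathcal A$ for all $t\in\mathcal B$.*

PROOF. In the last expression for $\mathcal A$, replace $\hat\zeta$ and $\Delta$ by their projections on the centered balls of squared radii $Lk$ and $Lk\gamma d^{4/3}$. Call the result $\mathcal A^*$. We have $\mathrm E|\hat\zeta|^2\le k$, while (4) and (14) give $|\Delta|^2\le4\gamma d^{4/3}\sum_j\Xi_j^2$. So $\mathcal A^*=\mathcal A$ on an event of probability at least $1-C/L$. Fix $L$ large.

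Fix $t\in\mathcal B$, and regard $\zeta,\hat\zeta,\Delta$ as linear maps of $(S_i-1)_i$. By (4) and the Cauchy–Schwarz inequality, $\zeta$ and $\hat\zeta$ have bounded operator norms, and their columns have norm $O(\lambda^{-1/2})$. If $\gamma d\le\frac14$, the intervals between $r_j$ and $t_j$ are disjoint and of length at most $d\sqrt n$. Hence in all cases

$$\|\Delta\|_{\rm op}^2\le C\min(1,\gamma d).$$

By (12) and $d\le C\sqrt k$ it follows that

$$|\nabla\mathcal A^*|\le C_L(|\kappa|+\rho)d^{2/3},\qquad\max_i|\partial_i\mathcal A^*|\le C_L\gamma.\tag{18}$$

We next bound the mean. The vector $(\mathrm E_tS_i-1)_i$ is the sum of a vector of norm $O(\theta\sqrt k)$ and a bounded vector supported at the knots. Each cell of $t$ or $r$ meets a bounded number of knots, so by (4) the second vector has images of norm $O(\gamma)$. Therefore

$$|\mathrm E_t\zeta|+|\mathrm E_t\hat\zeta|\le C(\theta\sqrt k+\gamma),\qquad|\mathrm E_t\Delta|\le C(\theta\sqrt{k\gamma d}+\gamma).$$

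The nodes of level $\ell$ partition $(0,M]$, both under $t$ and under $r$. Consequently the sums of $\operatorname{Var}_t\zeta_J$ and of $\operatorname{Var}_t\hat\zeta_J$ over that level *both* equal

$$n_J^{-1}\Big\{\sum_i\operatorname{Var}_tS_i+O(2^\ell)\Big\}.$$

The leading terms cancel in $\mathcal A$, and we obtain

$$|\mathrm E_t\mathcal A|\le C|\kappa|(\rho\sqrt d+\gamma)+C\theta(k\theta^2+\gamma^2)=o(1)\sqrt d.$$

The maps have rank below $k$, so $\mathrm E_t|\hat\zeta|^2\le Ck$ and $\mathrm E_t|\Delta|^2\le Ck\gamma d$. Thus for large $L$ we have $\mathcal A=\mathcal A^*$ with reweighted probability at least $\frac12$. The Poincaré inequality also shows that both variables have standard deviation at most $C_L(|\kappa|+\rho)d^{2/3}$. By Chebyshev's inequality their means differ by at most a constant times this amount.

Now (BL) and (18) give $\log\mathrm E_te^{p\mathcal A^*}\le o(1)d^2$ for each real $p$, uniformly on $\mathcal B$. Since $\nu(e^{cd^2})\le C$, the term $\mathcal A^*$ is negligible. □

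PROPOSITION 4.5. *Under* (A), (B) *and* (2), *$\bar C_n\Rightarrow Q_0'W^0$ in $C[0,1]$.*

PROOF. Let $\bar t_j=\lfloor t_j\rfloor+\frac12$ for $0<j<k$, keeping the endpoints fixed. The cell increments of $\bar t$ are the $N_j$, except for an extra $\frac12$ in the first and last cells. So, uniformly on $\mathcal B$,

$$\log L_n=\mathrm{const}-\sum_{\rm cells}\chi(t(J))+Y_0+o(1),\qquad Y_0=\sum_{\rm cells}\{\chi(t(J))-\chi(\bar t(J))\}.$$

Insert this and Lemma 4.2 into (13), and drop factors not depending on $t$. With probability tending to one, the pseudo-posterior on $\mathcal B$ is proportional to

$$\omega_t\,e^{Y}\,d\nu,\qquad|Y|\le|Y_0|+Y_1+|\langle\kappa,\eta\rangle|+|\mathcal A|+o(1).\tag{19}$$

We check that $Y_0$, $Y_1$ and $\langle\kappa,\eta\rangle$ are negligible. On a lattice cube meeting $\mathcal B$, both $Y_0$ and $H(t)-H(\bar t)$ have the form $\langle v,t-\bar t\rangle+O(\gamma^2)$, with $v$ constant on the cube and $|v|\le C\gamma$. The conditional $\nu$-mean of $e^{pY_0}$ on the cube is therefore $\exp\{O(\gamma^2)\}$, which handles $Y_0$.

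Sub-Gaussianity handles $\langle\kappa,\eta\rangle$ and $\delta_nd^2$, and together with Jensen's inequality it handles $\sum c_Jy_J^2$. The cubic part of $Y_1$ has mean $O(k\theta/\sqrt\lambda)$. On $\mathcal B$ its Lipschitz constant in $\eta$ is also $O(k\theta/\sqrt\lambda)$. Composing it with the projection on $\mathcal B$ can only decrease it, and (BE) then shows that it is negligible.

By Lemma 4.4, outside an event of arbitrarily small probability the measure (19) is within $o_p(1)$ of $\omega_t\,d\nu$ in total variation on $\mathcal B$. Lemmas 4.3 and 4.1(a) now give convergence in probability of the pseudo-posterior mean of each bounded Lipschitz functional of $B_n$. A countable convergence-determining class suffices, so $B_n\Rightarrow W^0$. Lemma 2.1 completes the proof. □

**5. Breakdown at the thresholds.**

5.1. *Perturbing the data.* Let $T$ be a smooth increasing bijection of $[0,1]$, possibly depending on the data. Let $\pi_n$ be the pseudo-posterior of $u$. Let $\pi_n'$ be the pseudo-posterior obtained from the data $Q_0(TU_i)$, pulled back by $T$. Moving data and knots together preserves the counts, so $B_n$ is the same function of $u$ in both problems. Furthermore,

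$$\frac{d\pi_n'}{d\pi_n}\propto e^{\Lambda},\qquad\Lambda=\sum_{0<j<k}\log T'(u_j)+\log\frac{\Pi^*(Tu)}{\Pi^*(u)}.\tag{20}$$

If the law of $(TU_i)$ is contiguous to that of $(U_i)$, then $B_n\Rightarrow W^0$ under $\pi_n$ implies the same under $\pi_n'$.

LEMMA 5.1. *Let $\Phi(w)=\int_I\varphi(w(y))\,dy$, where $I\subset[0,1]$ is an interval of positive length and $\varphi$ is bounded, Lipschitz and nonconstant. The following two statements cannot both hold along a subsequence.*

(a) *$B_n\Rightarrow W^0$ on compact subintervals of the interior of $I$, under both $\pi_n$ and $\pi_n'$.*

(b) *The density $d\pi_n'/d\pi_n$ is proportional to $\exp\{\Phi(w_n)+o_p(1)\}$, with the remainder vanishing in probability under both measures.*

*This remains true if* (b) *concerns only the marginal laws of the even knots, with $w_n$ interpolating those knots.*

PROOF. Under (a) we have $w_n=B_n-\alpha_n+o_p(1)$ on such subintervals, for both measures. The ends of $I$ contribute arbitrarily little to $\Phi$. Both laws of $\Phi(w_n)$ are therefore approximated by that of $\Phi(W^0-\alpha_n)$, with $\alpha_n$ held fixed, and $\pi_n'(\Phi)-\pi_n(\Phi)\to_p0$.

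If (b) also holds, this difference equals $\mathcal C(\alpha_n)+o_p(1)$, where

$$\mathcal C(\alpha)=\frac{\operatorname{Cov}\{\Phi(W^0-\alpha),\,e^{\Phi(W^0-\alpha)}\}}{\mathrm Ee^{\Phi(W^0-\alpha)}}.$$

The functional $\mathcal C$ is continuous. It is positive at each continuous $\alpha$, since the full support of the bridge makes $\Phi(W^0-\alpha)$ nondegenerate. As $\alpha_n$ converges in law to a continuous process, $\mathcal C(\alpha_n)$ does not tend to zero in probability. □

5.2. *Too many quantiles.*

PROPOSITION 5.2. *Assume* (A) *and* (B). *If $\gamma\to\gamma_0\in(0,\infty)$ along a subsequence, then $\bar C_n$ does not converge locally to $Q_0'W^0$.*

PROOF. Suppose that it does, and take

$$T(v)=v+\frac{\sin(2\pi kv)}{2\pi k^2}.$$

The $TU_i$ have density $1+O(1/k)$. Their likelihood ratio has second moment at most $e^{Cn/k^2}$, which gives contiguity. So Lemma 5.1(a) holds, and Proposition 3.1 applies to both measures. Under either,

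$$\sum_j\log T'(u_j)=\frac1k\sum_j\cos\{2\pi\gamma w_n(j/k)\}+O(1/k)=\int_0^1\cos\{2\pi\gamma_0w_n(y)\}\,dy+o_p(1).$$

It remains to show that the last term of (20) is $o_p(1)$. For nodes and cells put $\delta_J=|J|+\min\{1,|u(J)/|J|-1|\}$. On $\{\mathcal K\le K_0k\}$, the bounds (6) and (10) give

$$\sum\delta_J^2\le C+C(\mathcal K+k\log n)k/n=O(\log n).$$

Each $|J|$ is a multiple of the period of $T(v)-v$. So $T$ changes $u(J)$ by at most $k^{-1}\min\{u(J),|u(J)-|J||\}$. It changes $\log\bar q_J$ and $\log Q_0'(u_j)$ by $O(k^{-2})$. Hence it changes $\log q(J)$ by at most $C\delta_J/k$.

The derivative of $\log\{V(1-V)\}$ with respect to the logit of $V$ is $1-2V$, and $|D_J(q)|\le C(\delta_{J^-}+\delta_{J^+})$. Therefore $\log g_J(V_J(q))$ changes by at most $Ca(\delta_{J^-}+\delta_{J^+})^2/k$. By (5) the total change in $\log\Pi^*$ is

$$O\{(\sqrt{k\log n}+a\log n)/k\},$$

which tends to zero by (3), since $k\asymp\lambda$. This contradicts Lemma 5.1. □

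5.3. *Too concentrated a prior.* Let $\mathcal J$ be the set of odd $j$ with $\frac14<j/k<\frac34$. For $j\in\mathcal J$, let $I_j$ be the window of radius $n^{-1/2}$ around $j/k$. Fix a smooth nonzero function $\varphi$ supported in $[-1,1]$.

PROPOSITION 5.3. *Assume* (A) *and* (B). *If $\gamma\to0$ and $\rho\ge c>0$ along a subsequence, then $\bar C_n$ does not converge locally to $Q_0'W^0$.*

PROOF. Suppose that it does. The assumptions give $a\to\infty$ and $k/n^{3/8}\to\infty$, so that $\sqrt\lambda/k\to0$.

Let $\sqrt\lambda Z_j$ be the number of $U_i$ in $((j-1)/k,j/k)\setminus I_j$ minus the number in $(j/k,(j+1)/k)\setminus I_j$. Put

$$T(v)=v+\tau\sum_{j\in\mathcal J}\sigma_j\varphi(\sqrt n(v-j/k)),\qquad\sigma_j=\operatorname{sign}Z_j,\qquad\tau=\frac{\sqrt\lambda}{ak^2}.$$

Then $\|T'-1\|_\infty\le C\sqrt\gamma/k$. The map $T$ preserves each window and depends only on the observations outside the windows, whose union has length at most $\gamma$. Conditioning on those observations shows that the likelihood ratio of $(TU_i)$ has second moment at most $\exp(Cn\gamma\cdot\gamma/k^2)=e^C$. So we have contiguity, and Lemma 5.1(a) holds.

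Let $w$ be the version of $w_n$ that interpolates the even knots. Under both measures we may assume, up to arbitrarily small probability, that $|w|\le L$ on $[\frac14,\frac34]$ for a constant $L$. We also assume (6). The estimates below are uniform over such configurations.

No even knot then lies in a window, and given the even knots the odd ones are independent. The density ratio for the even knots is thus proportional to

$$\prod_{j\in\mathcal J}\pi_n(e^{\Lambda_j}\mid\text{even knots}).$$

Here, writing $v=u_j$ and $D(v)=D_J(Q_0(u))$ for $J=[(j-1)/k,(j+1)/k]$,

$$\Lambda_j=\log T'(v)+\log\frac{Q_0'(Tv)}{Q_0'(v)}+(\tfrac12a-1)\log\frac{1-D(Tv)^2}{1-D(v)^2}.$$

We have $D'(v)=k\{1+o(1)\}$, and $D=o(1)$ on $I_j$. Since $ak\tau=\sqrt\lambda/k$ and $\sqrt\lambda\,k\tau\to0$,

$$k\Lambda_j=-\{1+o(1)\}\,\sigma_j\sqrt\lambda\,D(v)\,\varphi(\sqrt n(v-j/k))+o(1).\tag{21}$$

Let $v^*$ be a median of the observations between $u_{j-1}$ and $u_{j+1}$, and write $v=v^*+s\sqrt\lambda/n$. By (6), $v^*$ is within $C\sqrt{\lambda\log n}/n$ of the midpoint of these two knots. Hence

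$$|D(v^*)|\le C\sqrt{\log n/\lambda},\qquad\sqrt n(v-j/k)=w(j/k)+o(1)(1+|s|).$$

The conditional density of $v$ is proportional to a binomial coefficient times $\{1-D(v)^2\}^{a/2-1}Q_0'(v)$. There are $\{2+o(1)\}\lambda$ observations between the two knots, and $\sqrt\lambda\{|s|+o(1)(1+|s|)\}$ of them lie between $v^*$ and $v$. Divided by its maximum, the binomial coefficient is therefore at most $Ce^{-cs^2}$ and converges to $e^{-s^2}$. The Beta factor is at most one, and tends to one for bounded $s$ by (3). So $s$ has conditional mean $o(1)$ and conditional density at most $Ce^{-cs^2}$.

The counts on the two sides of $v^*$ differ by at most one. Expressing these counts through $\alpha_n$ gives

$$\sqrt\lambda\,D(v)=\{1+o(1)\}s-\{\tfrac12+o(1)\}Z_j+O(e_j)+o(1),$$

where

$$e_j=\sqrt{n/\lambda}\,\sum_{i=j-1}^{j+1}\ \sup_{|v'-i/k|\le(L+1)/\sqrt n}|\alpha_n(v')-\alpha_n(i/k)|.$$

Doob's inequality gives $\mathrm Ee_j\le C_Ln^{1/4}/\sqrt\lambda=O(\sqrt\gamma)$. By (21) we also have $k|\Lambda_j|\le C(\sqrt{\log n}+|s|)$. The logarithm of the conditional mean of $e^{\Lambda_j}$ thus equals the conditional mean of $\Lambda_j$ up to $O(\log n/k^2)$. Summing over $j$,

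$$\sum_{j\in\mathcal J}\log\pi_n(e^{\Lambda_j}\mid\text{even knots})=\frac1{2k}\sum_{j\in\mathcal J}|Z_j|\,\varphi(w(j/k))+o_p(1).$$

The $Z_j$ are exchangeable with bounded fourth moments, and any two are asymptotically independent $\mathrm N(0,2)$. So the average of $|Z_j|$ over each fixed subinterval tends in probability to $2/\sqrt\pi$. Under both measures $w$ is asymptotically equicontinuous, and the last display becomes

$$\frac1{2\sqrt\pi}\int_{1/4}^{3/4}\varphi(w(y))\,dy+o_p(1).$$

This contradicts Lemma 5.1. □

5.4. *Rough densities.* The conjecture asks only that $f_0$ be bounded. The same method shows that no rate of growth permitted by (1) can work in that generality.

PROPOSITION 5.4. *Let $a_\ell\equiv2$, $k\to\infty$ and $k/\sqrt n\to0$. Among the positive continuous densities, with the supremum norm, those for which $\bar C_n\Rightarrow Q_0'W^0$ locally form a set of the first category. In particular, convergence fails for some such density.*

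PROOF. Let $\beta_n(f)$ be the expected bounded Lipschitz distance on $[\frac18,\frac78]$ between the pseudo-posterior law of $B_n$ and the law of $W^0$, when the data have density $f$. This is continuous in $f$, and the space of densities is a Baire space. Suppose that the assertion is false. By Lemma 2.1, for each $i$ there is then an open ball on which $\beta_n\le1/i$ for all large $n$.

Take a smooth $f_i$ in this ball as the true density, and let

$$T(v)=v+\frac1{k\sqrt n}\sum_{j\in\mathcal J}\varphi(\sqrt n(v-j/k)).$$

Since $\|T'-1\|_\infty=O(1/k)$, the density of the perturbed data also lies in the ball for large $n$. So Lemma 5.1(a) holds along a sufficiently fast diagonal sequence $n_i$.

For $a_\ell\equiv2$, the density (5) involves only the even knots. When these avoid the windows, (20) gives $\Lambda=k^{-1}\sum_{j\in\mathcal J}\varphi'(w_n(j/k))+o(1)$, provided $n_i$ grows fast enough. This equals $\frac12\int_{1/4}^{3/4}\varphi'(w_n(y))\,dy+o_p(1)$, again contradicting Lemma 5.1. □

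**6. The full quantile process.** We can now state the main results.

PROPOSITION 6.1. *Under* (A) *and* (B), *the following are equivalent:*

(i) *$\bar C_n\Rightarrow Q_0'W^0$ in $C[0,1]$;*

(ii) *$\bar C_n\Rightarrow Q_0'W^0$ in each $C[\varepsilon,1-\varepsilon]$;*

(iii) *$k/\sqrt n\to0$ and $a_mk^2/n^{5/4}\to0$.*

PROOF. Proposition 4.5 shows that (iii) implies (i), which implies (ii). If (iii) fails, some subsequence is covered by Proposition 5.2 or Proposition 5.3, and (ii) fails. □

The conjecture is formulated for $C_n$, in the Skorokhod spaces $D_L[\varepsilon,1-\varepsilon]$ of left-continuous functions. Here interpolation adds one more condition.

PROPOSITION 6.2. *Under* (A) *and* (B), *$C_n\Rightarrow Q_0'W^0$ in each $D_L[\varepsilon,1-\varepsilon]$ if and only if* (iii) *holds and either $f_0$ is uniform or $k/n^{1/4}\to\infty$.*

PROOF. Let $\mathcal I_k$ denote linear interpolation on the grid. Asymptotic equicontinuity of the sample quantile process gives, uniformly,

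$$C_n=\bar C_n+\sqrt n(\mathcal I_kQ_0-Q_0)+o_p(1).$$

On each $[\varepsilon,1-\varepsilon]$ we have $k^2\sup|\mathcal I_kQ_0-Q_0|\to\frac18\sup|Q_0''|$. So the middle term vanishes locally exactly when $f_0$ is uniform or $k/n^{1/4}\to\infty$. This proves sufficiency.

Conversely, convergence of $C_n$ to a continuous limit implies local asymptotic equicontinuity. Then $C_n-\bar C_n=o_p(1)$ locally uniformly. Hence (ii) holds, and the middle term vanishes. □

For the choice $a_\ell=c\ell^3$ used by Hjort and Walker, and a nonuniform density satisfying (A), the valid range within (B) is precisely $n^{1/4}\ll k\ll n^{1/2}$. For $a_\ell=2^{\beta\ell}$ with $\frac12<\beta<\frac43$, the upper threshold drops to $n^{5/(8+4\beta)}$. At that threshold (1) holds and the conclusion of the conjecture fails, for every density satisfying (A).

**7. Discussion and concluding remarks.**

7.1. *Where the two thresholds come from.* Two independent rank configurations use the same spacing at about $k/\sqrt n$ knots, and this is the quantity controlled in Lemma 4.1(b). The same overlap governs the intermediate disorder regime for directed polymers; see Alberts, Khanin and Quastel (2014). The second threshold has a different source. A concentrated prior favors cells in which the data are evenly balanced. Shifting the knots by $n^{-1/2}$ changes the resulting log-weight by a random amount of order $a_mk^2/n^{5/4}$.

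7.2. *Still deeper pyramids.* Our characterization covers every depth allowed by the conjecture, together with the boundary $k\asymp\sqrt n$. It does not cover $k/\sqrt n\to\infty$. Heuristically, the rank path then behaves like a long polymer on a cylinder, whose winding number has been studied by Brunet (2003) and Gu and Komorowski (2022). This suggests that the limit theorem continues to fail there, but we have not proved it.

7.3. *Scope.* The results concern symmetric Beta pyramids, the substitute likelihood and convergence in probability. The negative results also exclude almost sure convergence. We make no claim about almost sure versions of the positive ones, about densities that vanish, or about the exact likelihood of the piecewise linear model.
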